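\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it Step #1.}}
\newcommand{\QED}{\null\nobreak\hfill\ensuremath{\blacksquare}}

\title{Multiplicity for a subcritical concave-convex Hamiltonian system
by iteration of the Green operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Agudelo, Ruf and V\'elez on positive
solutions of the subcritical system
\[
-\Delta u=\lambda v^r+v^p,\qquad -\Delta v=\mu u^s+u^q\quad\text{in }\Omega,
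\qquad u=v=0\quad\text{on }\partial\Omega .
\]
The theorem provides a continuous curve in the $(\lambda,\mu)$-plane with at
least two solutions below it, at least one on it and none above it. We solve
the two equations alternately and show that boundedness of the resulting
sequence is a closed condition on the parameters and the starting function.
This gives the solution on the curve. It also gives the second solution, as a
limit point of the last bounded sequence along a ray of starting functions. No
minimax theorem, degree theory or Liouville theorem is used.
\end{abstract}

\section{Introduction}

This note concerns the Hamiltonian system
\begin{equation}\label{HS}
\left\{
\begin{aligned}
-\Delta u&=\lambda v^{r}+v^{p} &&\text{in }\Omega,\\
-\Delta v&=\mu u^{s}+u^{q} &&\text{in }\Omega,\\
u&>0,\quad v>0 &&\text{in }\Omega,\\
u&=v=0 &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
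on a bounded domain $\Omega\subset\R^N$, $N\ge2$, with smooth boundary. The
exponents $p,q,r,s$ are positive, $\lambda,\mu\ge0$, and solutions are sought
in $C^2(\Omega)\cap C(\overline\Omega)$. The model case is
\begin{equation}\tag{A0}\label{A0}
r,s<1<p,q,\qquad \frac1{p+1}+\frac1{q+1}>1-\frac2N ,
\end{equation}
for which Agudelo, Ruf and V\'elez obtained the following picture
\cite[Theorem 1.1]{ARV}.

\begin{theorem}\label{thm:special}
Suppose that \eqref{A0} holds and that $qr<1$, $ps<1$. Then there are
$\bar\mu\in(0,\infty)$ and a continuous, strictly decreasing function
$\lambda_*$ on $[0,\bar\mu]$, vanishing at $\bar\mu$, such that for
$\mu\in[0,\bar\mu]$ system \eqref{HS} has
\begin{itemize}
\item two or more solutions when $0<\lambda<\lambda_*(\mu)$;
\item one or more when $\lambda=\lambda_*(\mu)$;
\item none when $\lambda>\lambda_*(\mu)$.
\end{itemize}
The same is true with the roles of $\lambda$ and $\mu$ exchanged.
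\end{theorem}

We reprove this result and its general form, Theorem \ref{thm:main} below, by
an elementary argument. Starting from a nonnegative function $v$, we solve the
first equation for $u$, then the second for a new $v$, and repeat. This
iteration preserves order and decreases an energy, and everything follows from
these two properties. We first recall the earlier work.

\medskip
The scalar equation $-\Delta v=\lambda v^r+v^p$ was treated by Ambrosetti,
Brezis and Cerami \cite{ABC}. They found a first solution between a sub- and a
supersolution, showed by the theorem of Brezis and Nirenberg \cite{BN} that it
can be taken to be a local minimizer in $H^1_0(\Omega)$, and obtained a second
one by a mountain pass. Moreira dos Santos \cite{dS} extended their results to
\eqref{HS} with $\mu=0$. Existence for small $\lambda,\mu$ and the nonexistence
bound in part {\it v.} below are due to Agudelo, Ruf and V\'elez \cite{ARV0}.

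The proof in \cite{ARV} carries the scheme of \cite{ABC} over to a quasilinear
fourth order equation equivalent to \eqref{HS}. It requires a regularity theory
for that equation, an analogue of the Brezis--Nirenberg theorem, the
Palais--Smale condition and several truncated functionals. One could instead
use degree theory, given a priori bounds for all solutions. The blow-up method
derives such bounds from Liouville theorems in a half-space (see \cite{LS}) and
in $\R^N$. The latter is the Lane--Emden conjecture, a proof of which was
recently announced in \cite{OAI}. We need none of these results.

\medskip
The general theorem is stated under the hypotheses
\begin{itemize}
\item[(A1)] $\dfrac1{p+1}+\dfrac1{q+1}>1-\dfrac2N$;
\item[(A2)] $r<\min\{1,p\}$ and $s<\min\{1,q\}$;
\item[(A3)] $qr<1$.
\end{itemize}
Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$.
When $r,s<1<p,q$, put
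\[
C_{rp}:=\min_{t>0}\,(t^{r-1}+t^{p-1})
=\Big(\frac{1-r}{p-1}\Big)^{-\frac{1-r}{p-r}}
+\Big(\frac{1-r}{p-1}\Big)^{\frac{p-1}{p-r}},
\]
define $C_{sq}$ in the same way, and let $C_{rspq}:=(C_{rp}C_{sq})^{-1}$.

\begin{theorem}\label{thm:main}
Let {\rm(A1)--(A3)} hold and let $pq>1$. The set $S$ of pairs
$(\lambda,\mu)\in(0,\infty)\times[0,\infty)$ for which \eqref{HS} is solvable
is nonempty and path connected. There is a continuous nonincreasing function
$\lambda_*:[0,\infty)\to[0,\infty)$, with $\lambda_*(0)>0$, such that:
\begin{itemize}
\item[i.] for $0<\lambda<\lambda_*(\mu)$, system \eqref{HS} has at least two
solutions;
\item[ii.] for $\lambda=\lambda_*(\mu)>0$, it has at least one;
\item[iii.] for $\lambda>\lambda_*(\mu)$, it has none;
\item[iv.] $\lambda_*$ is strictly decreasing on $\{\mu\ge0:\lambda_*(\mu)>0\}$;
\item[v.] if $p,q>1$, then
$\mu^{\frac{q-1}{q-s}}\lambda_*(\mu)^{\frac{p-1}{p-r}}\le C_{rspq}\lambda_1^2$
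for all $\mu\ge0$.
\end{itemize}
\end{theorem}

\begin{remark}
This is the main result of \cite{ARV} (Theorem 1.2 there), except that
\cite{ARV} allows the value $\lambda_*=\infty$ unless $p,q>1$. Our proof uses
the inequalities $r,s<1$ only in part {\it v.}, and the two solutions it gives
in part {\it i.} are ordered.
\end{remark}

We now set up the iteration. Write $\|\cdot\|_a$ for the norm of $L^a(\Omega)$,
and let $X$ be the cone of nonnegative functions in $C(\overline\Omega)$, with
the uniform norm. Let $K$ be the inverse of $-\Delta$ with zero boundary values,
and let $e:=K1$, which is positive in $\Omega$. We use three classical linear
facts, whose proofs are recalled in the Appendix.
\begin{itemize}
\item[(K1)] $K$ is a compact linear operator on $C(\overline\Omega)$, it maps
$X$ into $X$, and $\int_\Omega h_1Kh_2=\int_\Omega h_2Kh_1$.
\item[(K2)] For every $h\in X\setminus\{0\}$ there is $c>0$ with $Kh\ge ce$.
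\item[(K3)] If $1\le a\le b\le\infty$ and $\frac1a-\frac1b<\frac2N$, then
$\|Kh\|_b\le C\|h\|_a$ with $C=C(a,b,\Omega)$.
\end{itemize}
For $t\ge0$ and $v\in X$ define
\[
f_\lambda(t):=\lambda t^r+t^p,\qquad g_\mu(t):=\mu t^s+t^q,\qquad
T_{\lambda,\mu}v:=Kg_\mu\big(Kf_\lambda(v)\big).
\]
We drop the subscripts when the parameters are fixed. The solutions of
\eqref{HS} are exactly the pairs $(Kf(v),v)$ with $v$ a nonzero fixed point of
$T$ in $X$ (see the Appendix).

The map $(\lambda,\mu,v)\mapsto T_{\lambda,\mu}v$ is continuous from
$[0,\infty)^2\times X$ to $X$, and nondecreasing in each variable. We call
$(T^nv)_{n\ge0}$ the {\it orbit} of $v$. By monotonicity,
\begin{equation}\label{trap}
v\le\hat v\ \text{ and }\ T\hat v\le\hat v\quad\Longrightarrow\quad
T^nv\le\hat v\ \text{ for all }n .
\end{equation}
The proof of Theorem \ref{thm:main} rests on the following result about the set
\[
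B:=\Big\{(\lambda,\mu,v)\in[0,\infty)^2\times X\;:\;
\sup_n\|T_{\lambda,\mu}^nv\|_\infty<\infty\Big\}.
\]

\begin{theorem}\label{thm:orbits}
Let {\rm(A1)} and {\rm(A2)} hold and let $pq>1$. Then
\begin{itemize}
\item[i.] every bounded orbit has a subsequence converging in $X$ to a fixed
point of $T$;
\item[ii.] $B$ is closed.
\end{itemize}
\end{theorem}

\begin{remark}
The ideas behind this approach have a long history. Trajectories at the
threshold between decay and blow-up were studied for parabolic equations by Ni,
Sacks and Tavantzis \cite{NST}. Part {\it ii.} is a discrete counterpart of the
bounds for global solutions due to Cazenave and Lions \cite{CL} and Giga
\cite{Gi}. The closest precedent known to us is the use of such bounds by
Quittner \cite{Q1,Q2} to produce stationary solutions. For descent flows,
solutions are found on the boundary of a domain of attraction in
\cite{LiuSun,BCNW}. The decrease of the energy is the mechanism of the
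difference-of-convex algorithm \cite{PL}, based on Toland's duality \cite{To},
and part {\it i.} is LaSalle's invariance argument \cite{La}. Monotone iteration
and comparison with $e$ are as in Amann \cite{Am}. Our contribution is to run
the threshold argument on the iteration $T$ itself, where the required bound
reduces to the two linear inequalities \eqref{two} below.
\end{remark}

Section \ref{sec:orbits} contains the proof of Theorem \ref{thm:orbits}, and
Section \ref{sec:tech} two comparison lemmas. Theorems \ref{thm:main} and
\ref{thm:special} are deduced in Section \ref{sec:main}.

\section{Proof of Theorem \ref{thm:orbits}}\label{sec:orbits}

Let $F$ and $G$ be the primitives of $f$ and $g$ vanishing at $0$. Both are
strictly convex on $[0,\infty)$. Given $v_0\in X$, set
\[
u_n:=Kf(v_n),\qquad v_{n+1}:=Kg(u_n),
\]
so that $v_n=T^nv_0$.

\step{1} {\it The energy decreases.} Define continuous functionals on $X$ by
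\[
E(v):=\int_\Omega\Big(vf(v)-F(v)-G\big(Kf(v)\big)\Big),\qquad
\widetilde E(u):=\int_\Omega\Big(ug(u)-G(u)-F\big(Kg(u)\big)\Big).
\]
The symmetry of $K$ gives $\int_\Omega u_ng(u_n)=\int_\Omega f(v_n)v_{n+1}$ and
$\int_\Omega v_{n+1}f(v_{n+1})=\int_\Omega g(u_n)u_{n+1}$. Therefore
\begin{align*}
E(v_n)-\widetilde E(u_n)
&=\int_\Omega\Big(F(v_{n+1})-F(v_n)-f(v_n)(v_{n+1}-v_n)\Big),\\
\widetilde E(u_n)-E(v_{n+1})
&=\int_\Omega\Big(G(u_{n+1})-G(u_n)-g(u_n)(u_{n+1}-u_n)\Big).
\end{align*}
By strict convexity,
\begin{equation}\label{descent}
E(v_n)\ge\widetilde E(u_n)\ge E(v_{n+1}),
\end{equation}
and the first inequality is strict unless $v_{n+1}=v_n$.

Now suppose that $(v_n)$ is bounded. Since $K$ is compact, a subsequence
$v_{n_k}$ converges to some $w\in X$, and then $v_{n_k+1}\to Tw$. The sequence
$E(v_n)$ is monotone, so $E(w)=\lim_nE(v_n)=E(Tw)$. Applying \eqref{descent} to
the orbit of $w$, we get $Tw=w$. This proves part {\it i.}

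\step{2} {\it An integral bound.} Suppose that $(v_n)$ is bounded and that
$\lambda,\mu,\|v_0\|_\infty\le M$. In this step and the next, $C$ denotes
constants that depend only on $M$, $\Omega$ and the exponents. In particular
they do not depend on $\sup_n\|v_n\|_\infty$.

Choose $\alpha\in(0,p)$ and $\beta\in(0,q)$ with $\alpha\beta>1$. Since $r<p$,
for all $t\ge0$ we have
\[
tf(t)-F(t)-\alpha F(t)
=\frac{p-\alpha}{p+1}\,t^{p+1}+\lambda\,\frac{r-\alpha}{r+1}\,t^{r+1}\ge-C,
\]
and likewise $tg(t)-G(t)-\beta G(t)\ge-C$. By \eqref{descent}, both $E(v_n)$
and $\widetilde E(u_n)$ are at most $E(v_0)\le C$. Hence
\[
\alpha\int_\Omega F(v_n)\le\int_\Omega G(u_n)+C,\qquad
\beta\int_\Omega G(u_n)\le\int_\Omega F(v_{n+1})+C .
\]
The numbers $A:=\sup_n\int_\Omega F(v_n)$ and $A':=\sup_n\int_\Omega G(u_n)$
are finite, because the orbit is bounded, and they satisfy
\begin{equation}\label{two}
\alpha A\le A'+C,\qquad \beta A'\le A+C .
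\end{equation}
As $\alpha\beta>1$, it follows that $A,A'\le C$. Thus the estimate
\begin{equation}\label{level}
\sup_n\|v_n\|_{(p+1)/\theta}+\sup_n\|u_n\|_{(q+1)/\theta}\le C
\end{equation}
holds with $\theta=1$.

\step{3} {\it A uniform bound.} Put $\gamma:=1-\frac1{p+1}-\frac1{q+1}$. The
conditions $pq>1$ and (A1) say that $0<\gamma<\frac2N$. Fix an integer $m\ge1$
with $\gamma+\frac1m<\frac2N$. Assume \eqref{level} for some
$\theta\in[\frac1m,1]$, and let $\theta':=\theta-\frac1m$, with the convention
$1/0=\infty$. Since $f(t)\le C(1+t^p)$, we have $\|f(v_n)\|_a\le C$ for
$a:=\frac{p+1}{p\theta}>1$. For $b:=\frac{q+1}{\theta'}$,
\[
\frac1a-\frac1b=\theta\gamma+\frac1{m(q+1)}\in\Big(0,\frac2N\Big),
\]
so (K3) gives $\|u_n\|_{(q+1)/\theta'}\le C$. The same computation with $p$ and
$q$ exchanged gives $\|v_{n+1}\|_{(p+1)/\theta'}\le C$. Since $v_0\le M$,
estimate \eqref{level} holds for $\theta'$. After $m$ repetitions we reach
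$\theta=0$, and so
\begin{equation}\label{uniform}
\sup_n\|v_n\|_\infty\le C .
\end{equation}

Finally, consider a convergent sequence of triples in $B$. By \eqref{uniform},
all their orbits are bounded by one constant $C$. For each fixed $n$, the map
$(\lambda,\mu,v)\mapsto T^n_{\lambda,\mu}v$ is continuous, so the orbit of the
limit is bounded by $C$ as well. This proves part {\it ii.} \QED

\section{Technical results}\label{sec:tech}

From now on the hypotheses of Theorem \ref{thm:main} are in force. The first
lemma says that nonzero orbits move away from zero and that large ones escape
to infinity.

\begin{lemma}\label{lem:barrier}
There are $R>0$ and an increasing function
$\varepsilon:(0,\infty)\to(0,\infty)$, tending to $\infty$ at $\infty$, such
that for all $\lambda>0$, $\mu\ge0$ and $v\in X\setminus\{0\}$:
\begin{itemize}
\item[(i)] $T^nv\ge\varepsilon(\lambda)e$ for all large $n$;
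\item[(ii)] if $v\ge Re$, the orbit of $v$ is unbounded.
\end{itemize}
\end{lemma}

\begin{proof}
By (K2) there is $c>0$ such that $K\big((K(e^r))^q\big)\ge ce$ and
$K\big((K(e^p))^q\big)\ge ce$. Keeping only one term in each of $f$ and $g$, we
obtain
\[
T(te)\ge c\max\{\lambda^qt^{qr},\,t^{pq}\}\,e\qquad(t>0).
\]
Since $qr<1<pq$, this gives $T(te)\ge2te$ whenever
\[
t\le\varepsilon(\lambda):=(c\lambda^q/2)^{\frac1{1-qr}}
\qquad\text{or}\qquad
t\ge R:=(2/c)^{\frac1{pq-1}} .
\]
By (K2), $Tv\ge te$ for some $t>0$. Induction then gives
$T^{n+1}v\ge\min\{2^nt,\varepsilon(\lambda)\}e$, which proves (i). If $v\ge Re$,
induction gives $T^nv\ge2^nRe$, which proves (ii).
\end{proof}

In particular, for $\lambda>0$ every nonzero fixed point is at least
$\varepsilon(\lambda)e$, and the fixed point that Theorem \ref{thm:orbits}
extracts from a bounded orbit with $v\ne0$ is nonzero. Hence, for $\lambda>0$,
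\begin{equation}\label{criterion}
(\lambda,\mu)\in S\quad\Longleftrightarrow\quad
(\lambda,\mu,v)\in B\ \text{ for some }v\in X\setminus\{0\}.
\end{equation}

The second lemma says that a solution for larger parameters is a barrier that
survives small perturbations.

\begin{lemma}\label{lem:interior}
Let $\hat v$ be a nonzero fixed point of $T_{\hat\lambda,\hat\mu}$, and let
$(\lambda,\mu)\in[0,\hat\lambda]\times[0,\hat\mu]$ be different from
$(\hat\lambda,\hat\mu)$. If $w\in X$ and $w\le\hat v$, then $(\lambda,\mu,w)$
is an interior point of $B$ relative to $[0,\infty)^2\times X$.
\end{lemma}

\begin{proof}
Write $H(\lambda,\mu,v):=g_\mu(Kf_\lambda(v))$, so that $T=KH$. The map $H$ is
continuous with values in $X$, and nondecreasing in each variable. Let
\[
h:=H(\hat\lambda,\hat\mu,\hat v)-H(\lambda,\mu,\hat v).
\]
Then $h>0$ in $\Omega$. Indeed, by (K2) the function $Kf_\lambda(\hat v)$ is
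positive and strictly increasing in $\lambda$ at each point of $\Omega$, and
$g_\mu(t)$ is strictly increasing in $\mu$ and in $t>0$. By (K2) again,
$Kh\ge ce$ for some $c>0$.

If $(\lambda',\mu',w')$ is close enough to $(\lambda,\mu,w)$, then both
$H(\lambda',\mu',w')$ and $H(\lambda',\mu',\hat v)$ are at most
$H(\lambda,\mu,\hat v)+c$. Applying $K$, we find that both
$T_{\lambda',\mu'}w'$ and $T_{\lambda',\mu'}\hat v$ are at most
$\hat v-Kh+ce\le\hat v$. By \eqref{trap}, $(\lambda',\mu',w')\in B$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\step{1} {\it The set $S$.} We give $P:=(0,\infty)\times[0,\infty)$ the
relative topology and establish three properties.
\begin{itemize}
\item[(a)] $S$ contains a point $(\lambda,0)$, and $\lambda$ is bounded on $S$.
\item[(b)] $S$ is closed in $P$.
\item[(c)] If $(\hat\lambda,\hat\mu)\in S$, every other point of
$(0,\hat\lambda]\times[0,\hat\mu]$ is interior to $S$.
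\end{itemize}
Take a small constant $t>0$ and $\lambda=t^{p-r}$. Then
$T_{\lambda,0}\,t=2^qt^{pq}K(e^q)\le t$, because $pq>1$. So $(\lambda,0)\in S$
by \eqref{trap} and \eqref{criterion}. A nonzero fixed point has a bounded
orbit and is at least $\varepsilon(\lambda)e$, so Lemma \ref{lem:barrier}(ii)
forces $\varepsilon(\lambda)<R$ on $S$. This proves (a).

Next, let $(\lambda_k,\mu_k)\in S$ converge to $(\lambda,\mu)\in P$. For large
$k$, the function $w:=\varepsilon(\lambda/2)e$ lies below a fixed point of
$T_{\lambda_k,\mu_k}$, so $(\lambda_k,\mu_k,w)\in B$. Since $B$ is closed,
$(\lambda,\mu,w)\in B$, and (b) follows from \eqref{criterion}. Property (c)
follows from Lemma \ref{lem:interior} with $w=\hat v$ and \eqref{criterion}.

\step{2} {\it The curve.} Define
$\lambda_*(\mu):=\sup\big(\{0\}\cup\{\lambda:(\lambda,\mu)\in S\}\big)$. By (a),
$\lambda_*$ is finite and $\lambda_*(0)>0$. By (b) and (c), it is nonincreasing
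and
\[
S=\{(\lambda,\mu)\in P:\lambda\le\lambda_*(\mu)\}.
\]
This proves {\it ii.} and {\it iii.} The set $S$ is path connected, since each
of its points $(\lambda,\mu)$ is joined within $S$ to the point $(\lambda,0)$
of the segment $(0,\lambda_*(0)]\times\{0\}\subset S$.

For each $\lambda>0$, using (c) for the second equality, we have
\[
\{\mu:\lambda_*(\mu)\ge\lambda\}=\{\mu:(\lambda,\mu)\in S\},\qquad
\{\mu:\lambda_*(\mu)>\lambda\}=\{\mu:(\lambda,\mu)\in\operatorname{int}S\}.
\]
The first set is closed and the second is open in $[0,\infty)$, so the
nonnegative function $\lambda_*$ is continuous. If $\mu<\hat\mu$ and
$\lambda_*(\hat\mu)>0$, then $(\lambda_*(\hat\mu),\mu)$ is interior to $S$ by
(c), and so $\lambda_*(\mu)>\lambda_*(\hat\mu)$. This proves {\it iv.}

\step{3} {\it Two solutions.} Let $0<\lambda<\hat\lambda:=\lambda_*(\mu)$, let
$\hat v$ be a nonzero fixed point of $T_{\hat\lambda,\mu}$, and write
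$T=T_{\lambda,\mu}$. Since $T\hat v\le\hat v$, the orbit of $\hat v$ stays below
$\hat v$. Theorem \ref{thm:orbits} and Lemma \ref{lem:barrier}(i) give a fixed
point $w_1$ of $T$ with $\varepsilon(\lambda)e\le w_1\le\hat v$.

Consider
\[
I:=\{t\ge1:\text{ the orbit of }tw_1\text{ is bounded}\}.
\]
This set contains $1$, is bounded by Lemma \ref{lem:barrier}(ii), and is closed
by Theorem \ref{thm:orbits}. Let $\tau:=\max I$. A subsequence of the orbit of
$\tau w_1$ converges to a fixed point $w_2$, and $w_2\ge w_1$ by monotonicity.

Suppose that $w_2=w_1$. By Lemma \ref{lem:interior}, $w_1$ has an open
neighborhood $U$ in $X$ all of whose points have bounded orbits. For some $n$
we have $T^n(\tau w_1)\in U$. By continuity, $T^n(tw_1)\in U$ for some
$t>\tau$. Then $t\in I$, which contradicts the choice of $\tau$. Hence
$w_2\ne w_1$, and {\it i.} is proved.

\step{4} {\it The bound in v.} Let $p,q>1$. We may assume that $\mu>0$ and
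$\lambda:=\lambda_*(\mu)>0$, so that \eqref{HS} has a solution $(u,v)$.
Rescaling $t$ in the definition of $C_{rp}$ gives
$f(t)\ge C_{rp}\lambda^{\frac{p-1}{p-r}}t$, and similarly for $g$. Let
$\varphi>0$ be a first eigenfunction, so that $\lambda_1K\varphi=\varphi$. By
the symmetry of $K$,
\[
\lambda_1\int_\Omega u\varphi=\int_\Omega f(v)\varphi
\ge C_{rp}\lambda^{\frac{p-1}{p-r}}\int_\Omega v\varphi,\qquad
\lambda_1\int_\Omega v\varphi=\int_\Omega g(u)\varphi
\ge C_{sq}\mu^{\frac{q-1}{q-s}}\int_\Omega u\varphi .
\]
Multiplying these inequalities gives {\it v.} \QED

\bigskip\noindent
\underline{\it Proof of Theorem \ref{thm:special}.}
Theorem \ref{thm:main} applies to \eqref{HS} and, since $ps<1$, also to the
system with the two equations exchanged. Let $\lambda_*(\mu)$ and
$\mu_*(\lambda)$ be the two curves, and set $\bar\mu:=\mu_*(0)\in(0,\infty)$.
For $\lambda,\mu>0$, the inequalities $\lambda\le\lambda_*(\mu)$ and
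$\mu\le\mu_*(\lambda)$ are equivalent, since each expresses the solvability of
\eqref{HS}.

If $0<\mu<\bar\mu$, then by continuity $\mu\le\mu_*(\lambda)$ for small
$\lambda>0$, so $\lambda_*(\mu)>0$. By {\it iv.} for $\mu_*$, we have
$\mu_*(\lambda)<\bar\mu$ for every $\lambda>0$, so $\lambda_*(\bar\mu)=0$. Thus
$\lambda_*$ is strictly decreasing on $[0,\bar\mu]$. The three assertions now
follow from {\it i.--iii.}, except for solvability at the endpoint
$(\lambda,\mu)=(0,\bar\mu)$, which is {\it ii.} for $\mu_*$. The statement with
$\lambda$ and $\mu$ exchanged follows by symmetry. \QED

\section{Appendix}

For completeness we derive the linear facts used above from textbook results.

\medskip\noindent{\it Proof of {\rm(K1)}.}
For $1<a<\infty$, the operator $K$ is bounded from $L^a(\Omega)$ to
$W^{2,a}(\Omega)\cap W_0^{1,a}(\Omega)$
\cite[Theorem 9.15 and Lemma 9.17]{GT}. Taking $a>N$, we see that it is bounded
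from $C(\overline\Omega)$ to $C^1(\overline\Omega)$, and hence compact on
$C(\overline\Omega)$. Positivity and symmetry are those of the Green function
$\mathcal G(x,y)$ of $\Omega$.

\medskip\noindent{\it Proof of {\rm(K2)}.}
Choose a nonzero $h_0\in C_c^\infty(\Omega)$ with $0\le h_0\le h$. By the strong
maximum principle and Hopf's lemma \cite[Theorem 3.5 and Lemma 3.4]{GT}, $Kh_0$
is positive in $\Omega$ and has positive inner normal derivative on
$\partial\Omega$. Thus $Kh\ge Kh_0\ge c\operatorname{dist}(\cdot,\partial\Omega)$
for some $c>0$. On the other hand,
$e\le C\operatorname{dist}(\cdot,\partial\Omega)$, because
$e\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$.

\medskip\noindent{\it Proof of {\rm(K3)}.}
Comparison with the fundamental solution gives
$0\le\mathcal G(x,y)\le C_\sigma|x-y|^{-\sigma}$ for every $\sigma>N-2$. Define
$k\in[1,\infty)$ by $\frac1k=1-\frac1a+\frac1b$. Then $N/k>N-2$, and we may take
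$\sigma\in(N-2,N/k)$. Now $|x|^{-\sigma}\in L^k_{\rm loc}(\R^N)$, and Young's
convolution inequality gives the claim.

\medskip\noindent{\it Solutions and fixed points.}
If $(u,v)$ solves \eqref{HS}, then $u-Kf(v)$ and $v-Kg(u)$ are harmonic in
$\Omega$, continuous on $\overline\Omega$ and zero on $\partial\Omega$. They
therefore vanish, so $v=Tv$. Conversely, let $v=Tv\ne0$ and $u:=Kf(v)$. Then
$u,v\in C^1(\overline\Omega)$, and both are positive in $\Omega$ by (K2). So
$f(v)$ and $g(u)$ are H\"older continuous on $\overline\Omega$. Schauder's
theorem \cite[Theorem 6.14]{GT} gives $u,v\in C^2(\overline\Omega)$, and $(u,v)$
solves \eqref{HS}. \QED

\end{document}
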